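\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\begin{document}
\title[The virtual splitting problem for Artin groups]{The virtual splitting problem for Artin groups over their Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a subgroup of finite index of a Coxeter group lifts to the associated Artin group, and we answer completely for Coxeter graphs with no label $\infty$. A lift exists exactly when every connected component is of finite type, is of affine type, or is the graph of one of two ideal hyperbolic tetrahedra. For the reflection groups of polygons we show that a lift forces sharp inequalities among the angles. In particular it may fail to exist in type FC.
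\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$ with $S$ finite, and write $m(s,t)$ for the order of $st$. Its Artin group is
$$A_W=\langle \sigma_s,\ s\in S \mid \sigma_s\sigma_t\sigma_s\cdots=\sigma_t\sigma_s\sigma_t\cdots\ \ (m(s,t)<\infty \text{ factors on each side})\rangle ,$$
and $\sigma_s\mapsto s$ defines an epimorphism $p:A_W\to W$. Reduced expressions give a section of $p$ as a map of sets. There is no homomorphic section if $S\neq\emptyset$, because a lift of $s$ has odd exponent sum and hence infinite order.

This obstruction comes from torsion, which disappears in a subgroup of finite index. We say that $p$ \emph{virtually splits} if there are a subgroup $W'\le W$ of finite index and a homomorphism $\varphi:W'\to A_W$ with $p\varphi=\mathrm{id}$. Equivalently, a subgroup of finite index of $A_W$ is the semidirect product of the pure Artin group with a subgroup of $W$. This is clearly the case when $W$ is finite or virtually free. The classical example with real content underlies Bernstein's presentation of affine Hecke algebras.

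\begin{theorem}[see \cite{vdL,Lu}]
If $W$ is an affine Weyl group, then $p$ splits over the lattice of translations. \qed
\end{theorem}

It is natural to ask which Coxeter groups share this property. The corresponding question for the Birman exact sequence was answered in \cite{CS}. For Artin groups we know of no earlier discussion of it. Let $K$ be the complete graph on four vertices with all labels $3$, and let $Q$ be the square with all labels $4$. These are the Coxeter graphs of two ideal tetrahedra in hyperbolic $3$-space. Our main result is the following.

\begin{theorem}\label{t:main}
Suppose that $m(s,t)<\infty$ for all $s,t$. Then $p:A_W\to W$ virtually splits if and only if each component of the Coxeter graph is of finite type, of affine type, or equal to $K$ or $Q$.
\end{theorem}

The proof goes as follows. A section gives an equivariant map into the complement of the complexified mirrors, and so an odd winding number for each root. A computation with braids on three strands shows that the signs of these numbers orient the mirrors coherently. Averaging the signs over a finite quotient of $W$ then excludes all but two hyperbolic graphs.

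Periodic orientations of mirrors were used for a different purpose, the construction of Morse functions, in \cite{JW,JNW}. The passage from signs of roots to elements of $A_W$ is due to Dyer (see \cite{DG}). Here the main step is the passage in the opposite direction.

When labels $\infty$ are allowed we do not obtain a classification. Our second result shows that the answer does not reduce to the subgraphs without such labels. For $k\ge4$ and integers $m_i\geq2$ $(i\in\Z/k)$, the \emph{polygon group} has generators $s_i$, with $m(s_i,s_{i+1})=m_i$ and all other labels $\infty$. It is of type FC, that is, every subgraph with no label $\infty$ is of finite type.

\begin{theorem}\label{t:polygon}
If $p$ virtually splits for a polygon group, then
$$\sum_i\frac1{m_i}\ge1\quad(k\text{ odd}),\qquad\qquad \frac1{m_j}\le\sum_{i\ne j}\frac1{m_i}\ \text{ for all }j\quad(k\text{ even}).$$
If one of these inequalities is an equality, then $p$ virtually splits. If all $m_i$ are equal to an odd number $m$, then $p$ virtually splits if and only if $k$ is even or $k\ge m$.
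\end{theorem}

Section \ref{s:pre} collects the facts that we use about roots and hyperbolic graphs. Section \ref{s:or} relates sections to orientations. Theorems \ref{t:main} and \ref{t:polygon} are proved in Sections \ref{s:main} and \ref{s:pol}.

\section{Preliminary results}\label{s:pre}

Our general reference is \cite{Hu}.

\subsection{Roots and reflection subgroups}
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and with the form $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system, and write $s_\alpha$ for the reflection in a root $\alpha$. Let $\hgt$ be the linear form equal to $1$ on each $\alpha_s$. For every $t$, only finitely many roots satisfy $|\hgt\alpha|\le t$ (see \cite{HLR}).

A \emph{simple system} is a finite set $\Delta=\{\beta_i\}_{i\in I}\subset\Phi^+$ such that, for $i\ne j$, either $(\beta_i,\beta_j)=-2\cos(\pi/m_{ij})$ for an integer $m_{ij}\ge2$, or $(\beta_i,\beta_j)\le-2$. In the second case put $m_{ij}=\infty$. By \cite{De,Dy}, the reflections $r_i=s_{\beta_i}$ are Coxeter generators, with labels $m_{ij}$, of a subgroup $R\le W$. Moreover, for $r\in R$, the root $r\beta_i$ is positive exactly when $rr_i$ is longer than $r$ in $R$. Thus $\Phi_R=R\Delta$ is identified, equivariantly and compatibly with signs, with the root system of $R$. When all $m_{ij}$ are finite, this identification preserves the form.

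If $R$ is infinite and irreducible, every root has an infinite orbit. Indeed, in the geometric representation of $R$ the orbit spans an invariant subspace not contained in the radical, hence the whole space. So $R$ acts faithfully on the orbit.

A \emph{residue} is a set $r\Phi_{ij}$, where $r\in R$, $i\neq j$, $m=m_{ij}<\infty$, and $\Phi_{ij}$ is the root system of $\langle r_i,r_j\rangle$. It consists of $2m$ evenly spaced vectors in a Euclidean plane, whose mirrors cut the plane into $2m$ sectors. Let $Z_R$ be the Cayley graph of $R$ with a $2m_{ij}$-gon attached along each finite coset $r\langle r_i,r_j\rangle$. This complex is simply connected. For $\alpha\in\Phi_R$ we define a function on its vertices by
$$h_\alpha(r)=\hgt(r^{-1}\alpha).$$

\subsection{The orbit space}
Let $U\subset V^*$ be the interior of the Tits cone, and put
$$Y=\{z\in V^*\otimes\C\mid \re z\in U,\ \alpha(z)\ne0\text{ for all }\alpha\in\Phi\}.$$
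By \cite{vdL}, $Y\to Y/W$ is a regular covering, $\pi_1(Y/W)=A_W$, and the homomorphism to the deck group is $p$. A compact subset of $U$ meets only finitely many chambers and mirrors. Hence all but finitely many positive roots are strictly positive on it.

\subsection{Hyperbolic graphs}\label{ss:hyp}
A Coxeter graph is \emph{hyperbolic} if its form is not positive semidefinite, while that of every proper full subgraph is. These are the graphs of the hyperbolic Coxeter simplices of finite volume. Those with finite labels are listed in Table \ref{tab} (see \cite[\S\S6.8--6.9]{Hu}).

We write $[m_1,\dots,m_k]$ for a path and $(m_1,\dots,m_k)$ for a cycle with the given labels. A star is written $\langle\,\cdot\,;\cdot\,;\dots\rangle$, the labels of each arm being read from the centre. The graph $L_m$ is $(3,3,3)$ with a pendant edge labelled $m$, and $K^-$ is $K$ minus an edge. Finally, $X^{++}$ is the affine graph $\widetilde X$ with a new vertex joined to the affine vertex by an edge labelled $3$.

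\begin{table}[ht]
\centering\small
\begin{tabular}{c|l}
rank & graphs\\ \hline
3 & labels $l,m,n\geq 2$ with $1/l+1/m+1/n<1$\\ \hline
4 & $[5,3,4],\ [5,3,5],\ [6,3,4],\ [6,3,5],\ [6,3,6]$,\\
 & $[3,5,3],\ [3,6,3],\ [6,3,3],\ [4,4,3],\ [4,4,4]$,\\
 & $\langle5;3;3\rangle,\ \langle6;3;3\rangle,\ \langle4;4;3\rangle,\ \langle4;4;4\rangle,\ L_3,\ L_4,\ L_5,\ L_6$,\\
 & $(3,m,3,n)$ with $3\le m\le n\le6$ and $n\ge4$,\\
 & $(3,3,4,4),\ (3,4,4,4),\ K^-,\ K,\ Q$\\ \hline
5 & fourteen graphs, including $A_3^{++}$ and the complete\\
 & bipartite graph $K_{2,3}$ with all labels $3$\\ \hline
6 & $[3,4,3,3,3],\ [3,3,4,3,3],\ [3,4,3,3,4]$,\\
 & $\langle3,4,3;3;3\rangle,\ \langle3,4;3,4;3\rangle,\ \langle3,4;3;3;3\rangle,\ \langle3;3;3;3;3\rangle$,\\
 & $(3,3,3,3,3,4),\ (3,3,4,3,3,4),\ A_4^{++},\ B_4^{++},\ D_4^{++}$\\ \hline
7--10 & $A_n^{++}\ (5\le n\le7)$;\ \ $B_n^{++},D_n^{++}\ (5\le n\le8)$;\ \ $E_6^{++},E_7^{++},E_8^{++}$
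\end{tabular}
\medskip
\caption{Hyperbolic graphs with finite labels.}\label{tab}
\end{table}

Write $R_J$ for the subgroup generated by the $r_j$ with $j\in J$. The Euler characteristic of $R$ is (see \cite{Se})
$$\chi(R)=\sum_{J\subset I,\ |R_J|<\infty}\frac{(-1)^{|J|}}{|R_J|}.$$
For a hyperbolic graph of rank $3$ or $5$ the simplex has even dimension, so $\chi\ne0$ by the Gauss--Bonnet theorem (see \cite{KZ} for the non-compact case).

\section{Sections and orientations}\label{s:or}

\subsection{Construction of sections}
The next lemma is a finite version of Dyer's construction.

\begin{lemma}\label{l:lift}
Let $W$ act on the right on a finite non-empty set $X$. Suppose given subsets $D(x)\subset S$, and call the step $x\to xs$ \emph{ascending} if $s\in D(x)$. Assume that:
\begin{itemize}
\item[(a)] $s\in D(x)$ if and only if $s\notin D(xs)$;
\item[(b)] if $s\neq t$ and $m(s,t)<\infty$, each $\langle s,t\rangle$-orbit has a point from which both alternating words of length $m(s,t)$ consist of ascending steps.
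\end{itemize}
Then $p$ splits over the stabilizer of any point of $X$.
\end{lemma}

\begin{proof}
Label the step $x\to xs$ by $\sigma_s$ if it is ascending, and by $\sigma_s^{-1}$ otherwise. For a word $w$ in $S$, let $\lambda(x,w)$ be the product of the labels read from $x$. By (a), $\lambda(x,ss)=1$. By (b) and the braid relation, the word $(st)^{m(s,t)}$ has trivial label at one point of each orbit. At the other points its label is a conjugate of this one or of its inverse. Hence $\lambda(x,w)$ depends only on the class of $w$ in $W$. Since $\lambda(x,uv)=\lambda(x,u)\lambda(xu,v)$ and $p\lambda(x,w)=w$, the map $\lambda(x,\cdot)$ is a homomorphic section on the stabilizer of $x$.
\end{proof}

\begin{prop}\label{p:finite}
Let $e_s$ $(s\in S)$ be unit vectors in a Euclidean space, with $e_s\cdot e_t=-\cos(\pi/m(s,t))$ whenever $m(s,t)<\infty$. If their reflections generate a finite group, then $p$ virtually splits.
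\end{prop}

\begin{proof}
The reflections define an action of $W$. Let $X$ be the orbit of a vector lying on no mirror, with $xw=w^{-1}(x)$, and put $D(x)=\{s\mid x\cdot e_s>0\}$. Condition (a) is clear. For (b), take the point of the orbit which is positive on $e_s$ and $e_t$. The $j$-th step of an alternating word $s_1s_2\cdots s_{m(s,t)}$ is ascending because $s_1\cdots s_{j-1}(e_{s_j})$ is a non-negative combination of $e_s$ and $e_t$.
\end{proof}

This covers the finite and affine types: take the quotient of $V$ by the radical of the form.

\begin{prop}\label{p:KQ}
For $K$ and $Q$, the map $p$ virtually splits.
\end{prop}

\begin{proof}
In both cases we give the ascending steps, and let each generator act as the involution which they determine. The verification of (b) shows at the same time that the Coxeter relations hold.

For $K$, let $X$ consist of the twelve partitions $\{(a,c),(b,d)\}$ of $S$ into two ordered pairs. Let $D$ be the set of first entries, and put
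$$\{(a,c),(b,d)\}\xrightarrow{a}\{(b,a),(c,d)\}.$$
For fixed $a$ this is a bijection from the points with $a\in D$ to those with $a\notin D$. Starting from $x=\{(a,c),(b,d)\}$ we find
\begin{align*}
x&\xrightarrow{a}\{(b,a),(c,d)\}\xrightarrow{b}\{(c,b),(a,d)\}\xrightarrow{a}\{(c,a),(d,b)\},\\
x&\xrightarrow{b}\{(a,b),(d,c)\}\xrightarrow{a}\{(d,a),(b,c)\}\xrightarrow{b}\{(c,a),(d,b)\}.
\end{align*}
This hexagon and the one obtained by exchanging $c$ and $d$ partition $X$.

For $Q$, identify $S$ with $\Z/4$ in cyclic order. The set $X$ has eight points. Four of them are $x_i$ $(i\in\Z/4)$, with $D(x_i)=\{i,i+1\}$. The others are $y_i^\pm=y_{i+2}^\pm$, with $D(y_i^\pm)=\{i,i+2\}$. The ascending steps of the generator $i$ are
$$x_i\to y_{i+1}^-,\qquad x_{i-1}\to y_{i+1}^+,\qquad y_i^+\to x_{i+1},\qquad y_i^-\to x_{i+2}.$$
By cyclic symmetry it suffices to check the pairs $\{0,1\}$ and $\{0,2\}$. The first gives the octagon
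$$x_0\xrightarrow0y_1^-\xrightarrow1x_3\xrightarrow0y_1^+\xrightarrow1x_2,\qquad
x_0\xrightarrow1y_0^+\xrightarrow0x_1\xrightarrow1y_0^-\xrightarrow0x_2.$$
The second gives the two squares
$$y_0^+\xrightarrow0x_1\xrightarrow2y_1^+,\quad y_0^+\xrightarrow2x_3\xrightarrow0y_1^+;\qquad
y_0^-\xrightarrow0x_2\xrightarrow2y_1^-,\quad y_0^-\xrightarrow2x_0\xrightarrow0y_1^-.$$
Now apply Lemma \ref{l:lift}.
\end{proof}

\subsection{From a section to an orientation}
Let $R\le W$ be given by a simple system.

\begin{df}
An \emph{orientation} of $R$ is a function $\e:\Phi_R\to\{\pm1\}$ such that:
\begin{itemize}
\item[(O1)] $\e(-\alpha)=-\e(\alpha)$;
\item[(O2)] $\e$ is invariant under a subgroup of finite index of $R$;
\item[(O3)] if $\alpha,\beta,\gamma$ lie in one residue, $\beta$ is a positive combination of $\alpha$ and $\gamma$, and $\e(\alpha)=\e(\gamma)=1$, then $\e(\beta)=1$.
\end{itemize}
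\end{df}

Number the roots $\delta_j$ $(j\in\Z/2m)$ of a residue cyclically, and choose $j$ with $\e(\delta_{j-1})=-1$ and $\e(\delta_j)=1$. Then $\e(\delta_{j+m-1})=1$ by (O1). So, by (O3), the roots of sign $1$ are $\delta_j,\dots,\delta_{j+m-1}$. They are exactly the roots positive on one sector. In particular the notion of orientation depends only on the Coxeter graph of $R$.

We say that $R$ has \emph{connected half-spaces} if all orbits in $\Phi_R$ are infinite and the following holds. For every $\alpha\in\Phi_R$ and every $t$ there is $t'$ such that any two vertices of $Z_R$ with $h_\alpha>t'$ are joined by an edge path with $h_\alpha>t$ at each vertex.

\begin{lemma}\label{l:conn}
If $R$ is infinite, irreducible, and has finite labels, then it has connected half-spaces.
\end{lemma}

\begin{proof}
We show that $t'=t$ works, by a Morse argument in the manner of \cite{BB}.

First, every root $\beta\in\Phi_R$ has an index $j=j(\beta)$ with $(\beta,\beta_j)<0$. Otherwise $\beta-r\beta$ would be a non-negative combination of the $\beta_i$ for every $r\in R$. The orbit of $\beta$ is stable under $-1$, so it would have bounded height and be finite. Thus every vertex $r$ has a neighbour $rr_j$, with $j=j(r^{-1}\alpha)$, at which $h_\alpha$ is larger.

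Next, on each polygon of $Z_R$ the vertices where $h_\alpha$ exceeds a given value form an arc. Indeed, the restriction of $\hgt$ to the plane of $\beta_i,\beta_j$ is positive on both roots. Its orbit under $\langle r_i,r_j\rangle$ is therefore the vertex set of a convex polygon, in the cyclic order of the Cayley graph, and $h_\alpha$ is an affine function of these vertices.

Now take a path whose ends satisfy $h_\alpha>t$, and suppose that the minimum $\mu$ of $h_\alpha$ on it is at most $t$. For a vertex $r$ of the path, let $r^+$ be the neighbour above if $h_\alpha(r)=\mu$, and let $r^+=r$ otherwise. Consider an edge $\{r,rr_i\}$ of the path with $h_\alpha(r)=\mu$, and write $r^+=rr_j$. If $h_\alpha(rr_i)>\mu$, then $(rr_i)^+=rr_i$. If $h_\alpha(rr_i)=\mu$, then $r_i$ fixes $r^{-1}\alpha$, so $(rr_i)^+=rr_ir_j$. In both cases $r^+$ and $(rr_i)^+$ coincide or lie on a common polygon, and so can be joined within $\{h_\alpha>\mu\}$. This gives a path with the same ends and a larger minimum. Since $h_\alpha$ takes finitely many values in $[\mu,t]$, the process ends.
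\end{proof}

\begin{prop}\label{p:key}
If $p:A_W\to W$ virtually splits and $R\le W$ has connected half-spaces, then $R$ has an orientation.
\end{prop}

\begin{proof}
Choose a torsion-free subgroup $R'\le R$ of finite index on which a section $\varphi$ is defined. It acts freely on $Z_R$, with quotient a finite $2$-complex. So $\varphi$ is induced by a map $Z_R/R'\to Y/W$. As $p\varphi=\mathrm{id}$, this lifts to an $R'$-equivariant map $F:Z_R\to Y$.

\emph{Winding numbers.} There is $t_0>0$ such that, for all $\alpha\in\Phi_R$ and $r\in R$,
\begin{equation}\label{e:far}
h_\alpha(r)>t_0\quad\Longrightarrow\quad \re\alpha(F)>0\ \text{ on all the edges at }r.
\end{equation}
By equivariance it is enough to consider finitely many $r$. The images under $\re F$ of their edges form a compact subset of $U$. For $t_0$ large, the condition $h_\alpha(r)>t_0$ forces $\alpha$ to be positive and to avoid the finitely many positive roots which are not strictly positive on this set.

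The function $\alpha(F)$ has no zeros on the simply connected complex $Z_R$, so it has a continuous argument $\theta_\alpha$. When $|h_\alpha(r)|>t_0$, let $n_\alpha(r)$ be the integer nearest to $\theta_\alpha(r)/\pi$. By \eqref{e:far} and the hypothesis on $R$, for $t_1$ large enough $n_\alpha$ is an even constant $n^+$ on $\{h_\alpha>t_1\}$ and an odd constant $n^-$ on $\{h_\alpha<-t_1\}$. Both sets are non-empty. Put
$$\nu(\alpha)=n^--n^+.$$
This odd integer does not depend on the choice of $\theta_\alpha$. It satisfies $\nu(-\alpha)=-\nu(\alpha)$, and $\nu(u\alpha)=\nu(\alpha)$ for $u\in R'$. So $\e=\operatorname{sign}\nu$ satisfies (O1) and (O2).

\emph{Three strands.} To prove (O3), let $\alpha$, $\gamma$ and $\beta=\lambda\alpha+\mu\gamma$ be pairwise independent roots of a residue, with $\lambda,\mu>0$. The three numbers
$$z_1=0,\qquad z_2=\lambda\alpha(F),\qquad z_3=\beta(F)$$
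are distinct everywhere on $Z_R$, since $z_3-z_2=\mu\gamma(F)$. Take $t_1\geq t_0$ large enough for all three roots, and larger than every $\hgt\beta_i$. Then $h_\delta$ can change sign along an edge only if $|h_\delta|\le t_1$ at both ends.

Call a vertex \emph{clear} if $|h_\alpha|,|h_\beta|,|h_\gamma|>t_1$ there. As $h_\beta=\lambda h_\alpha+\mu h_\gamma$, the signs of $(h_\alpha,h_\beta,h_\gamma)$ at a clear vertex form one of the six patterns
\begin{equation}\label{e:hex}
(+{+}+),\ (-{+}+),\ (-{-}+),\ (-{-}-),\ (+{-}-),\ (+{+}-),
\end{equation}
which we regard as the vertices of a hexagon. By \eqref{e:far} the pattern gives the order of $\re z_1,\re z_2,\re z_3$. Hence a path between clear vertices defines a braid on three strands. We write $g_1,g_2$ for the counterclockwise half twists which generate this braid group.

Choose $t_2\ge t_1$ such that $|h_\delta(r)|\le t_1$ implies $|h_\delta|\le t_2$ at all neighbours of $r$. Then choose $t_3\ge t_2$ such that, if one of $|h_\alpha|,|h_\beta|,|h_\gamma|$ exceeds $t_3$, at most one of them is $\le t_2$.

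Consider a path on which one of these three functions always exceeds $t_3$, and a stretch of it between two successive clear vertices. By the choice of $t_2$ and $t_3$, at most one $\delta\in\{\alpha,\beta,\gamma\}$ satisfies $|h_\delta|\le t_1$ somewhere on the stretch. By \eqref{e:far}, only the two strands corresponding to $\delta$ can have equal real parts there. So the braid of the stretch is a power of one generator, with exponent the variation of $n_\delta$. It is trivial if the pattern does not change. Otherwise the pattern moves along an edge of the hexagon, and the exponent is $\nu(\delta)$ or $-\nu(\delta)$ according as $h_\delta$ becomes negative or positive. In particular, opposite moves give inverse braids.

\emph{A loop.} Let $t_4$ be large. The vertices at which $|h_\delta|\le t_4$ for some $\delta$ in the residue form a finite union of cosets of root stabilizers. These have infinite index, so by Neumann's lemma \cite{Ne} they do not cover $R$. Take a vertex outside this union and translate it by the dihedral group of the residue. We obtain six vertices with the six patterns \eqref{e:hex}, at which $|h_\alpha|,|h_\beta|,|h_\gamma|>t_4$.

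Two consecutive ones satisfy $h_\delta>t_4$ for a common $\delta\in\{\pm\alpha,\pm\beta,\pm\gamma\}$. If $t_4$ is large enough, we can join them by a path on which $h_\delta>t_3$. Along it the pattern stays among three consecutive vertices of the hexagon. So all its moves cancel, except for one move from the first pattern to the second.

Put $a=\nu(\alpha)$, $b=\nu(\beta)$, $c=\nu(\gamma)$. The six paths form a loop with braid
$$g_1^{a}g_2^{b}g_1^{c}g_2^{-a}g_1^{-b}g_2^{-c}.$$
This braid is trivial because $Z_R$ is simply connected. Apply the representation
$$g_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}$$
to the identity $g_1^ag_2^bg_1^c=g_2^cg_1^bg_2^a$. The upper right entries give $a+c-abc=b$, that is,
$$b(1+ac)=a+c.$$
So $a,c>0$ implies $b>0$, which is (O3).
\end{proof}

\subsection{Averages}
Let $\e$ be an orientation, invariant under a normal subgroup $R'$ of finite index. Give $R/R'$ the uniform probability $\PP$, with expectation $\EE$. For a root $\alpha$ put $\e_\alpha(r)=\e(r\alpha)$, and write $\e_i$ for $\e_{\beta_i}$. These signs obey the same law as in random hyperplane rounding \cite{GW}.

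\begin{lemma}\label{l:angle}
If $\alpha,\gamma$ lie in a residue and form an angle $\theta$, then
$$\PP(\e_\alpha\ne\e_\gamma)=\theta/\pi,\qquad \EE(\e_\alpha\e_\gamma)=1-2\theta/\pi.$$
In particular, if $i\neq j$ and $m_{ij}<\infty$, then $\PP(\e_i=\e_j)=1/m_{ij}$ and $\EE(\e_i\e_j)=2/m_{ij}-1$.
\end{lemma}

\begin{proof}
For each $r$, the function $\delta\mapsto\e(r\delta)$ on the residue singles out a sector. As $d$ runs through the dihedral group of the residue, the elements $rd$ single out each sector once. The roots $\alpha$ and $\gamma$ have opposite signs on a fraction $\theta/\pi$ of the sectors.
\end{proof}

\begin{lemma}\label{l:euler}
If $R$ is infinite, has finite labels, and has an orientation, then $\chi(R)=0$.
\end{lemma}

\begin{proof}
For $J\subset I$, let $E_J$ be the event that $\e_j=1$ for all $j\in J$. We claim that, for $r\in E_J$, we have $\e(r\beta)=1$ for every positive root $\beta$ of $R_J$.

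Write $\beta=w\beta_j$ with $w\in R_J$ and $j\in J$, and induct on the length of $w$. If $w\ne1$, choose $i\in J$ such that $wr_i$ is shorter than $w$; then $i\neq j$. Write $w=vd$, with $d\in\langle r_i,r_j\rangle$ and $v$ the shortest element of its coset. The roots $v\beta_i$ and $v\beta_j$ are positive, and $v$ is shorter than $w$. So $\e(rv\beta_i)=\e(rv\beta_j)=1$. Since $\beta$ is a non-negative combination of these two roots, (O3) proves the claim.

If $R_J$ is infinite, it contains an element $w\neq1$ of $R'$. For $r\in E_J$ the claim would show that $w$ preserves the positive roots of $R_J$, which is impossible. So $E_J$ is empty.

If $R_J$ is finite, the claim shows that each coset $rR_J$ contains at most one element of $E_J$. It contains one: choose $r$ in the coset so as to maximize the number of positive roots $\beta$ of $R_J$ with $\e(r\beta)=1$. If $\e(r\beta_j)=-1$, replacing $r$ by $rr_j$ would increase this number. Hence $\PP(E_J)=1/|R_J|$.

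By inclusion and exclusion, $\chi(R)$ is therefore the probability that $\e_i=-1$ for all $i\in I$. This is the event $E_I$ for the orientation $-\e$, and it is empty because $R$ is infinite.
\end{proof}

\section{The virtual splitting problem for graphs with finite labels}\label{s:main}

In this section all labels are finite. Write $\Gamma\to\Gamma'$ if the root system of the graph $\Gamma$ contains a simple system with graph $\Gamma'$. This relation is reflexive and transitive. Call $\Gamma$ \emph{obstructed} if $\Gamma\to\Gamma'$ for some hyperbolic graph $\Gamma'$ with no orientation. By Lemma \ref{l:conn} and Proposition \ref{p:key}, $p$ does not virtually split for an obstructed graph.

\begin{proof}[Proof of Theorem \ref{t:main}]
The map $p$ is the product of the corresponding maps for the components. Sections can be multiplied, restricted and projected, so we may assume that the graph $\Gamma$ is connected. Propositions \ref{p:finite} and \ref{p:KQ} give the required sections.

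Conversely, suppose that $p$ virtually splits and that $\Gamma$ is neither of finite nor of affine type. Then $\Gamma$ has a hyperbolic full subgraph, with vertex set $J$. By Lemma \ref{l:list} below, this subgraph is $K$ or $Q$. By Lemma \ref{l:conn} and Proposition \ref{p:key}, $W$ has an orientation. Lemma \ref{l:angle} gives
$$\EE\Big[\Big(\sum_{j\in J}\e_j\Big)^2\Big]=
\begin{cases}4+12\cdot(-\frac13)=0&\text{for }K,\\[2pt] 4+8\cdot(-\frac12)=0&\text{for }Q.\end{cases}$$
So $\sum_{j\in J}\e_j$ vanishes identically. For a vertex $i\notin J$ it follows that
$$0=\sum_{j\in J}\EE(\e_i\e_j)=\sum_{j\in J}\Big(\frac2{m_{ij}}-1\Big),$$
whence $m_{ij}=2$ for all $j\in J$. As $\Gamma$ is connected, it equals $K$ or $Q$.
\end{proof}

Two graphs need a separate argument. From now on we denote a vertex and its simple root by the same letter.

\begin{lemma}\label{l:two}
The graphs $\langle4;4;4\rangle$ and $K^-$ have no orientation.
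\end{lemma}

\begin{proof}
Suppose that $\langle4;4;4\rangle$ has one. Let $b$ be the centre and $a,c,d$ the leaves. The roots $a,b,c,s_db$ form a simple system of type $Q$, and any two of them lie in a residue. Lemma \ref{l:angle} shows that the sum of their signs has mean square $4+8\cdot(-\frac12)=0$. Thus
\begin{equation}\label{e:star}
\e_a+\e_b+\e_c+\e_{s_db}=0,
\end{equation}
and likewise after any permutation of the leaves.

The reflections in the leaves commute, so some $r$ has $\e(ra)=\e(rc)=\e(rd)=-1$. By \eqref{e:star}, $\e(rb)=\e(rs_db)=1$. The root $s_bd=d+\sqrt2\,b$ is a positive combination of $b$ and $s_db=b+\sqrt2\,d$, so $\e(rs_bd)=1$. By symmetry $\e(rs_ba)=\e(rs_bc)=1$. Evaluating \eqref{e:star} at $rs_b$ now gives $\e(rs_bs_db)=-1$. But $s_b$ fixes $s_db$, a contradiction.

Next suppose that $K^-$ has an orientation. Let $a,b,c,d$ be its vertices, with $a$ and $d$ not joined. The roots $a,b,c$ generate a system of type $\widetilde A_2$, with null root $\delta=a+b+c$. For $x\in\{a,b,c\}$, let $N_x$ be the event that the function $n\mapsto\e(r(x+n\delta))$ on $\Z$ is not constant.

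We claim that these three events are disjoint. Fix $r$. By (O2) the functions have a common period $N$. Let $A,B\subset\Z/N$ be the sets where the functions for $a$ and $b$ equal $1$, and suppose that both are non-empty and proper. After replacing $\e$ by $-\e$ if necessary, we may assume $|A|+|B|\ge N$. Choose $i\notin A$ and $j\notin B$. The sets $A$ and $i+j-B$ both miss $i$, so they meet. Hence there are integers $i',j'$ with $i'+j'=i+j$, whose classes lie in $A$ and $B$ respectively. By (O1) and (O3), the root $r(a+b+(i+j)\delta)$ then has both signs. This contradiction, with symmetry, proves the claim.

The group $\langle s_a,s_b,s_c\rangle$ fixes $\delta$, and $a,b,c$ lie in one of its orbits. So the three events have the same probability, and $\PP(N_a)\le1/3$. Replacing $r$ by $rs_a$ preserves $N_a$ and $\e_d$, and changes the sign of $\e_a$. Therefore
$$\PP(N_a\text{ and }\e_a\ne\e_d)\le1/6.$$
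The same bound holds for the event $N_d$ defined from the roots $d,b,c$. Outside $N_a\cup N_d$ we have $\e_a=\e_{-b-c}=\e_d$. So $\PP(\e_a\ne\e_d)\le1/3$, whereas Lemma \ref{l:angle} gives $1/2$.
\end{proof}

\begin{lemma}\label{l:list}
Every graph in Table \ref{tab} other than $K$ and $Q$ is obstructed.
\end{lemma}

\begin{proof}
The graphs of rank $3$ and $5$ have $\chi\neq0$, so they are obstructed by Lemma \ref{l:euler}. We reduce the others to these and to the graphs of Lemma \ref{l:two}, mostly by the following operations on simple systems.
\begin{itemize}
\item[(M1)] If $x,y$ are joined by an edge labelled $3$ and have no common neighbour, replace both by $x+y$. This contracts the edge.
\item[(M2)] If $y,z$ are joined by an edge labelled $m\in\{4,6\}$, replace $y$ by $z'=s_yz$. We use this only when $y,z$ have no common neighbour and all other edges at $y$ are labelled $3$. The label between $z$ and $z'$ is $m/2$. The vertex $z'$ has the same edges as $z$ to the other neighbours of $z$, and an edge labelled $m$ to each other neighbour of $y$.
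\item[(M3)] If $x,y$ are leaves joined to $z$ by edges labelled $3$, replace both by $z+x+y$. This root is orthogonal to $z$ and has the same edges as $z$ to the remaining vertices.
\end{itemize}

\emph{Rank $4$.} By (M1), each cycle other than $Q$, and each path $[m,3,n]$ with $m,n\geq 4$, leads to a hyperbolic graph of rank $3$. By (M3), $\langle m;3;3\rangle\to[m,m]$, which is hyperbolic for $m=5,6$. Let $a,b,c,d$ be the consecutive vertices of $[3,5,3]$. The roots $a$, $2\cos(\pi/5)(b+c)$, $d$ give $[3,5,3]\to[5,5]$.

In $L_m$ let $b,c,d$ form the triangle, with $a$ joined to $b$. The roots $a$, $b+c$, $b+d$ give $L_m\to(3,m,m)$, which is hyperbolic for $m\geq4$. For $m=3$, adding the root $c+d$ gives $L_3\to K^-$. The remaining graphs are handled by (M2):
\begin{gather*}
[6,3,3]\to L_3,\qquad [3,6,3]\to L_6,\qquad [4,4,4]\to\langle4;4;4\rangle,\\
[4,4,3]\to\langle4;4;3\rangle\to(3,3,4,4).
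\end{gather*}

\emph{Rank at least $6$.} Consider $X^{++}$ with $X$ of type $A$, $D$ or $E$. Let $e$ be the new vertex, $\delta$ the null root of $\widetilde X$, and $a,b,c$ a path in $X$. The roots $a,\ b,\ c,\ \delta-a-b-c,\ e$ give $X^{++}\to A_3^{++}$. By (M2) we have $B_n^{++}\to D_n^{++}$, and also
\begin{gather*}
[3,4,3,3,3]\to B_4^{++},\qquad [3,4,3,3,4]\to\langle3,4;3,4;3\rangle\to\langle3,4;3;3;3\rangle,\\
[3,3,4,3,3]\to\langle3,4,3;3;3\rangle\to\langle3,4;3;3;3\rangle\to\langle3;3;3;3;3\rangle.
\end{gather*}
By (M3), $\langle3;3;3;3;3\rangle\to K_{2,3}$. Finally, (M1) takes the two cycles to $(3,3,4)$ and $(3,4,4)$.
\end{proof}

\section{Polygon groups}\label{s:pol}

\begin{proof}[Proof of Theorem \ref{t:polygon}]
We first prove the inequalities. They hold when $k=4$ and all $m_i=2$. In every other case $W$ is generated by the reflections in the sides of a compact polygon $\Pi$ in the hyperbolic plane, with angles $\pi/m_i$. The roots correspond equivariantly to the half-planes bounded by mirrors, and the positive roots to those which contain $\Pi$.

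The number $h_\alpha(r)$ tends to $+\infty$ exactly when the tile $r\Pi$ lies in the half-plane of $\alpha$ and its distance from the boundary tends to infinity. Indeed, both conditions say that $r^{-1}\alpha$ is a positive root which leaves every finite set. The points of a half-plane at more than a given distance from its boundary form a connected open set, and the tiles met by a generic path form an edge path of $Z_W$. Since $W$ is infinite and irreducible, it follows that it has connected half-spaces.

If $p$ virtually splits, Proposition \ref{p:key} therefore gives an orientation. Let $C_i$ be the event $\e_i=\e_{i+1}$. It has probability $1/m_i$ by Lemma \ref{l:angle}. A cyclic sequence of signs changes sign an even number of times, so the number of events $C_i$ which occur has the parity of $k$. If $k$ is odd, the $C_i$ cover the probability space. If $k$ is even, each $C_j$ is contained in the union of the others. Taking probabilities gives the inequalities.

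Conversely, suppose that there are signs $\eta_i=\pm1$ with
\begin{equation}\label{e:close}
\sum_i\eta_i/m_i\in k+2\Z .
\end{equation}
Choose a unit vector $e_0$ in the Euclidean plane, and obtain $e_{i+1}$ by turning $e_i$ through the angle $\eta_i(\pi-\pi/m_i)$. By \eqref{e:close}, $e_k=e_0$. All angles are rational multiples of $\pi$, so the reflections generate a finite group and Proposition \ref{p:finite} applies.

Each case of equality in the theorem is an instance of \eqref{e:close}. If all $m_i$ equal an odd number $m$, we can arrange $\sum\eta_i=0$ when $k$ is even, and $\sum\eta_i=m$ when $k\ge m$ is odd. When $k<m$ is odd, the first inequality fails.
\end{proof}

\noindent\textbf{Remark.} We do not know whether the inequalities of Theorem \ref{t:polygon} are sufficient for all polygon groups.

\begin{thebibliography}{JNW}
\bibitem[BB]{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997).
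\bibitem[CS]{CS} L.~Chen and N.~Salter, \emph{The Birman exact sequence does not virtually split}, Math. Res. Lett. \textbf{28} (2021).
\bibitem[De]{De} V.~V.~Deodhar, \emph{A note on subgroups generated by reflections in Coxeter groups}, Arch. Math. \textbf{53} (1989).
\bibitem[DG]{DG} F.~Digne and T.~Gobet, \emph{Dual braid monoids, Mikado braids and positivity in Hecke algebras}, Math. Z. \textbf{285} (2017).
\bibitem[Dy]{Dy} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990).
\bibitem[GW]{GW} M.~X.~Goemans and D.~P.~Williamson, \emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995).
\bibitem[HLR]{HLR} C.~Hohlweg, J.-P.~Labb\'e and V.~Ripoll, \emph{Asymptotical behaviour of roots of infinite Coxeter groups}, Canad. J. Math. \textbf{66} (2014).
\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
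\bibitem[JNW]{JNW} K.~Jankiewicz, S.~Norin and D.~T.~Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021).
\bibitem[JW]{JW} K.~Jankiewicz and D.~T.~Wise, \emph{Incoherent Coxeter groups}, Proc. Amer. Math. Soc. \textbf{144} (2016).
\bibitem[KZ]{KZ} R.~Kellerhals and T.~Zehrt, \emph{The Gauss--Bonnet formula for hyperbolic manifolds of finite volume}, Geom. Dedicata \textbf{84} (2001).
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).
\bibitem[Ne]{Ne} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954).
\bibitem[Se]{Se} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in: Prospects in Mathematics, Ann. of Math. Studies \textbf{70}, 1971.
\bibitem[vdL]{vdL} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.
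\end{thebibliography}

\end{document}
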